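\documentclass[10pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.4in]{geometry}

\def \c{\mathbb{C}}
\def \z{\mathbb{Z}}
\def \r{\mathbb{R}}
\def \p{\mathbb{P}}
\def \g{\mathfrak{g}}
\def \V{\mathcal{V}}
\def \Q{\mathcal{Q}}
\def \Y{\mathcal{Y}}
\def \vol{\textup{vol}}
\def \Re{\textup{Re}\,}
\def \Pic{\textup{Pic}}
\def \SU{\textup{SU}}
\def \FS{\textup{FS}}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Rem}[Th]{Remark}

\begin{document}

\title{Nodal degenerations and polydisc packings of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a K3 surface with an arbitrary K\"ahler form. We show that any number of equal square polydiscs can be symplectically embedded in $X$ as soon as their total volume is less than that of $X$. When the K\"ahler class is integral and primitive, the same holds for up to eight polydiscs of arbitrary sizes, provided that the two sides of each differ by an integer. The embeddings come from a degeneration to a non-algebraic K3 surface with ordinary double points. We also show that for $4$-dimensional tori volume is not the only obstruction once general star-shaped domains are allowed: there are such domains whose equal copies can cover only an arbitrarily small fraction of any symplectic torus $\r^4/\Lambda$.
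\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $X$ be a K3 surface equipped with a K\"ahler form $\omega$. We show that $(X,\omega)$ can be filled, up to arbitrarily small volume, by a single square polydisc, and more generally by any prescribed number of equal square polydiscs. The essential case is the one in which $X$ is projective and $\omega$ is integral. The embeddings come from a degeneration, though not a toric one. Its special fiber is a non-algebraic K3 surface with ordinary double points, and almost all the volume of a nearby fiber is moved into the affine quadrics that smooth these points.

We now give the precise statements. Let $D(a)\subset\c$ be the closed disc of area $a$, and let
$$P(a,b)=D(a)\times D(b)\subset\c^2$$
be the {\it polydisc} with sides $a$ and $b$. It is called {\it square} if $a=b$. The volume of a symplectic $4$-manifold is $\frac12\int\omega^2$, so that $P(a,b)$ has volume $ab$. We say that a compact set {\it embeds} in $(X,\omega)$ if some open neighborhood of it admits a symplectic embedding into $(X,\omega)$. Our main result is the following.

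\begin{Th}\label{th-squares}
Let $X$ be a K3 surface and $\omega$ any K\"ahler form on $X$. For every $k\geq1$ and $a>0$, the disjoint union of $k$ copies of $P(a,a)$ embeds in $(X,\omega)$ if and only if $ka^2<\vol(X)$.
\end{Th}

For projective K3 surfaces we can also treat polydiscs which are neither square nor equal.

\begin{Th}\label{th-polydiscs}
Suppose that the class of $\omega$ is integral and primitive, of self-intersection $2d$, so that $\vol(X)=d$. Let $r\leq8$ and let $a_i\geq b_i>0$ be real numbers with $a_i-b_i\in\z$ for $i=1,\ldots,r$. Then $P(a_1,b_1)\amalg\cdots\amalg P(a_r,b_r)$ embeds in $(X,\omega)$ if and only if $\sum_i a_ib_i<d$.
\end{Th}

In particular, the volume bound is nearly sharp for polydiscs of every shape.

\begin{Cor}\label{cor-all}
With $(X,\omega)$ as in Theorem \ref{th-polydiscs}, let $a\geq b>0$. If $(a+1)b\leq d$ then $P(a,b)$ embeds in $(X,\omega)$. If $ab\geq d$ then it does not.
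\end{Cor}

The question comes from \cite{Kaveh}. There Kaveh uses toric degenerations to find large toric open subsets in projective manifolds, and deduces bounds for the Gromov width and full packings by balls. At the end of his introduction, following a suggestion of McDuff, he raises the problem of polydisc embeddings. He singles out square polydiscs in K3 surfaces and in the torus $T^2(1)\times T^2(2)$ as cases about which little is known. Theorem \ref{th-squares} settles the first of these two cases.

Balls and ellipsoids are accessible to complex geometry because they can be blown up, which turns an embedding problem into a question about a cohomology class \cite{MP}. A polydisc has a convex corner and cannot be blown up in this way. We get around this by enlarging it, at an arbitrarily small cost in volume, to a domain which can. The proof has three ingredients:
\begin{itemize}
\item[(a)] The complement of the diagonal in $S^2\times S^2$ is fully filled by a polydisc. This complement is an affine quadric, that is, the smoothing of an ordinary double point (Section \ref{sec-quadrics}).
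\item[(b)] Let $C$ be a $(-2)$-curve on a surface and $w$ a cohomology class. If the $(1,1)$-part of $w-b[C]$ is K\"ahler, then nearby surfaces carry symplectic forms in the class $w$ that contain a quadric of size almost $b$ (Section \ref{sec-gluing}).
\item[(c)] On a K3 surface whose only curves are a few disjoint $(-2)$-curves, the condition in (b) holds all the way up to the volume bound (Section \ref{sec-prelim}).
\end{itemize}
Each $(-2)$-curve produces one polydisc, and a K3 surface has room for only boundedly many such curves. We reach arbitrary $k$ in Theorem \ref{th-squares} by writing $k$ as a sum of four squares.

One may ask whether volume is the only obstruction for {\it every} shape in a manifold like a K3 surface or a torus, where for a generic almost complex structure there are no closed holomorphic curves. For tori we show that it is not. By a {\it star-shaped domain} we mean a compact domain in $\r^4$ whose boundary is smooth and transverse to the radial vector field.

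\begin{Th}\label{th-tori-intro}
For every $\epsilon>0$ there is a star-shaped domain $U\subset\r^4$ with the following property. For any lattice $\Lambda\subset\r^4$, any $m\geq1$ and any $\lambda>0$, a symplectic packing of $\r^4/\Lambda$ by $m$ copies of $\lambda U$ covers less than the fraction $\epsilon$ of the volume.
\end{Th}

Let us discuss earlier work. Latschev, McDuff and Schlenk \cite{LMS} studied ball embeddings in $4$-tori by passing to complex structures without curves. Entov and Verbitsky proved that packings of tori and hyperk\"ahler manifolds by balls \cite{EV} and by ellipsoids \cite{EV-ellipsoids} are unobstructed. We borrow from \cite{LMS, EV} the idea of using a generic complex structure which is only tamed by the symplectic form.

For polydiscs, \cite{EV} shows that a torus is fully packed by equal polydiscs when its symplectic class is not proportional to a rational one. Results of a similar kind for tori and K3 surfaces are in \cite{EV-Kahler}. The argument in \cite{EV} uses Ratner's theorem and the density of the orbit of the class under the mapping class group. The orbit of a rational class is discrete, so this argument says nothing about polarized varieties. The recent solutions of Nagata's conjecture (see \cite{Ito} for an account in terms of Newton-Okounkov bodies) and of the ball packing problem in higher dimensional balls \cite{OpenAI} concern balls and ellipsoids, and do not give full fillings by polydiscs.

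Ingredient (a) is not new. For equal areas it amounts to the volume filling embedding of a square polydisc in the disc cotangent bundle of $S^2$ found by Ferreira and Ramos \cite{FR}. The gluing of potentials in (b) is modeled on the constructions at a smooth point in \cite{MP, WittNystrom}. The proof of Theorem \ref{th-tori-intro} combines Hutchings' ECH capacities \cite{Hutchings} and the contact forms of large systolic ratio from \cite{ABHS} with a tiling argument in the manner of P\'olya \cite{Polya}.

We should also say what is not proved here. The other two problems mentioned in \cite{Kaveh}, namely Biran's question on the Gromov width of integral symplectic manifolds and the Ein-Lazarsfeld conjecture, are not settled by our method. We do not know whether a square polydisc fully fills $T^2(1)\times T^2(2)$; our construction needs spheres of self-intersection $-2$, and a torus has none. Finally, we do not know whether the condition $a_i-b_i\in\z$ in Theorem \ref{th-polydiscs} can be dropped.

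\section{Preliminaries on K3 surfaces}\label{sec-prelim}
Let $\Gamma=H^{\oplus3}\oplus E_8(-1)^{\oplus2}$ be the K3 lattice, where $H$ is the hyperbolic plane. A {\it root} is a vector of square $-2$. A {\it marking} of a K3 surface $Y$ is an isometry $H^2(Y,\z)\cong\Gamma$. We use the following standard facts (see \cite{Huybrechts} and \cite[Chapter VIII]{BHPV}).

\begin{itemize}
\item[(K1)] Every $\sigma\in\Gamma\otimes\c$ with $\sigma^2=0$ and $\sigma\cdot\bar\sigma>0$ spans $H^{2,0}$ of some marked K3 surface. The period map identifies the base of the Kuranishi family of this surface with an open subset of the period domain.
\item[(K2)] A class in $H^{1,1}(Y,\r)$ is K\"ahler if and only if it has positive square, pairs positively with some K\"ahler class, and is positive on every smooth rational curve. The roots of $\Pic(Y)$ cut the set of classes of positive square in $H^{1,1}(Y,\r)$ into chambers. The K\"ahler cone is one of them, and the group generated by $-1$ and the reflections in these roots permutes the chambers transitively. For each root $\delta\in\Pic(Y)$, one of $\pm\delta$ is effective. An irreducible curve of negative square is a smooth rational curve of square $-2$.
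\item[(K3)] Every K\"ahler class contains a Ricci-flat K\"ahler form $\omega_0$. For any holomorphic $2$-form $\sigma$, the form $\omega_0+\Re\sigma$ is a Ricci-flat K\"ahler form for a complex structure in the twistor family of $\omega_0$. We call such forms {\it hyperk\"ahler}.
\item[(K4)] The moduli space of K3 surfaces with a primitive ample class of square $2d$ is connected. Hence, by Moser's theorem, any two K3 surfaces with K\"ahler forms whose classes are integral, primitive and of square $2d$ are symplectomorphic.
\end{itemize}

Recall that a $2$-form $\Omega$ {\it tames} a complex structure $I$ if $\Omega(v,Iv)>0$ for all $v\neq0$. This condition is open and convex, and it implies that $\Omega$ is nondegenerate. So two cohomologous closed forms taming the same $I$ on a compact manifold are isotopic, by Moser's theorem. Note also that $(\Re\sigma)(v,Iv)=0$ when $\sigma$ is of type $(2,0)$.

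\begin{Lem}\label{lem-tame}
Let $\Omega$ be a closed form taming the complex structure of a K3 surface $Y$. If the $(1,1)$-part of $[\Omega]$ has positive square, then $\Omega$ is isotopic to a hyperk\"ahler form.
\end{Lem}
\begin{proof}
Write $[\Omega]=\kappa+[\Re\sigma]$ with $\kappa$ of type $(1,1)$ and $\sigma$ holomorphic. Taming implies that $\Omega$ has positive integral over every curve and that $\int\Omega\wedge\omega'>0$ for every K\"ahler form $\omega'$. The form $\Re\sigma$ contributes to neither integral, so $\kappa$ is K\"ahler by (K2). Let $\omega_0$ be the Ricci-flat form in $\kappa$. Then $\omega_0+\Re\sigma$ is hyperk\"ahler, is cohomologous to $\Omega$, and tames the same complex structure.
\end{proof}

The next lemma supplies the special fiber of our degeneration.

\begin{Lem}\label{lem-period}
Let $\delta_1,\ldots,\delta_r\in\Gamma$ be mutually orthogonal roots spanning a primitive sublattice $N$. Let $\xi\in\Gamma\otimes\r$ satisfy $\xi^2>0$ and $\xi\cdot\delta_i>0$ for all $i$. Then there is a marked K3 surface $Y$ such that the $\delta_i$ are the classes of disjoint smooth rational curves and the $(1,1)$-part of $\xi$ is a K\"ahler class.
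\end{Lem}
\begin{proof}
The space $N^\perp\otimes\r$ has signature $(3,19-r)$. Since $N$ is negative definite, the projection of $\xi$ to this space has positive square. Its orthogonal complement there contains a positive definite plane. Thus there is a period $\sigma_0\in N^\perp\otimes\c$ orthogonal to $\xi$.

Choose a very general period $\sigma\in N^\perp\otimes\c$ close to $\sigma_0$, and let $Y$ be a marked K3 surface with this period. Because $N$ is primitive, $\Pic(Y)=\sigma^\perp\cap\Gamma=N$. The only roots of $N$ are the $\pm\delta_i$. The $(1,1)$-part $\alpha$ of $\xi$ is close to $\xi$, so $\alpha^2>0$. Moreover $\alpha\cdot\delta_i=\xi\cdot\delta_i>0$. Hence $\alpha$ lies in a chamber. By (K2) we may change the marking by an element of the group generated by $-1$ and the reflections in the $\delta_i$ so that $\alpha$ is K\"ahler. This does not change the line spanned by $\sigma$.

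Now each $\delta_i$ is effective. Every irreducible curve on $Y$ has negative square, so it is smooth rational and its class is one of the $\delta_l$. As the $\delta_l$ are linearly independent, $\delta_i$ is the class of an irreducible curve. These curves are disjoint because $\delta_i\cdot\delta_l=0$ for $i\neq l$.
\end{proof}

\section{A family of quadrics}\label{sec-quadrics}
We normalize $dd^c$ so that $dd^c\log|u|^2$ is the unit mass at $0\in\c$. Fubini-Study forms are normalized to give a line area $1$. We write $S^2(a)$ for $\p^1$ with $a$ times its Fubini-Study form.

\begin{Lem}\label{lem-diagonal}
If $a'<a$ and $b'<b$, then $P(a',b')$ embeds in the complement of the diagonal in $S^2(a)\times S^2(b)$.
\end{Lem}
\begin{proof}
Let $u_1,u_2\in\c\cup\{\infty\}$ be the coordinates on the two factors. For small $s>0$ the set $K=\{|u_1|\geq s,\ |u_2|\geq s\}$ is a product of two discs of areas greater than $a'$ and $b'$. It is disjoint from the graph $G$ of the M\"obius transformation $u\mapsto s^2/(2u)$. The graphs of M\"obius transformations form a connected family of smooth complex curves, and this family contains the diagonal. A smooth path of closed symplectic submanifolds of a closed symplectic manifold is induced by a path of symplectomorphisms (see \cite[Proposition 4]{Auroux}). So some symplectomorphism takes $G$ to the diagonal, and it takes $K$ into the complement of the diagonal.
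\end{proof}

Let $\g\cong\c^3$ be the space of traceless complex $2\times2$ matrices, with the norm $|A|^2=\textup{tr}(AA^*)$. Regard points $\ell\in\p^1$ as lines in $\c^2$, and put
$$\V=\{(A,\ell,t)\in\g\times\p^1\times\c \mid Av=tv \textup{ for all } v\in\ell\}.$$
Let $V_t$ be the fiber of $\V$ over $t\in\c$. This is the simultaneous resolution of an ordinary double point:
\begin{itemize}
\item For $t\neq0$, the map $A$ embeds $V_t$ in $\g$ as the affine quadric $\{\det A=-t^2\}$.
\item The fiber $V_0$ is the total space of $\mathcal{O}_{\p^1}(-2)$, with zero section $C=\{A=0\}$. The function $|A|$ is a norm on its fibers, and $A$ embeds $V_0\setminus C$ in $\g$.
\end{itemize}
Let $\theta$ be the pull-back of the Fubini-Study form of $\p^1$ by the map $\ell$. The nilpotent matrices form a conic in $\p(\g)$, and $A$ vanishes to order one along $C$. Using $\SU(2)$-invariance we get the following equation of currents on $V_0$:
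\begin{equation}\label{equ-PL}
dd^c\log|A|^2=2\theta+[C].
\end{equation}

For $c>0$ and $j\geq0$ consider the closed form on $\V$ given by
$$\eta=c\,dd^c\log(1+|A|^2)+j\theta.$$
It is K\"ahler on $V_t$ for $t\neq0$, and on $V_0\setminus C$. The point of the next proposition is that $R$ does not depend on $t$.

\begin{Prop}\label{prop-quadric}
Let $a'<c+j$ and $b'<c$. There is $R\geq1$ such that, for all $t$ with $0<|t|\leq1$, the polydisc $P(a',b')$ embeds in $(V_t\cap\{|A|<R\},\eta)$.
\end{Prop}
\begin{proof}
We compactify the fibers of $\V$. Put
$$\Q=\{([A:z],\ell,t)\in\p(\g\oplus\c)\times\p^1\times\c \mid Av=tzv \textup{ for all } v\in\ell\},$$
and let $Q_t$ be the fiber over $t$. Then $\V=\Q\cap\{z\neq0\}$. The curve $D=Q_t\setminus V_t$ consists of the pairs $([A:0],\ell)$ with $A\ell=0$, and so does not depend on $t$. The form $\eta$ is the restriction of the form $c\,\omega_{\FS}+j\theta$ on $\p(\g\oplus\c)\times\p^1$, which is invariant under $\SU(2)$.

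Let $\mu$ be the moment map of the latter form. We scale the norm on $\mathfrak{su}(2)^*$ so that the moment map of $S^2(a)$ has constant norm $a$. The curve $D$ is an orbit isomorphic to $\p^1$, of area $2c+j$. Hence $|\mu|=2c+j$ on $D$.

Let $t\neq0$. The linear isomorphism $[A:z]\mapsto[A-tz\cdot\textup{id}]$ takes $Q_t$ to the Segre quadric of rank one matrices. Recording kernel and image gives an $\SU(2)$-equivariant isomorphism $Q_t\cong\p^1\times\p^1$ whose first component is $\ell$. Under this isomorphism $\eta$ is an invariant K\"ahler form in the class of the product form of $M=S^2(c+j)\times S^2(c)$. Applying Moser's argument to the segment joining these two forms, with an invariant primitive, we get an equivariant symplectomorphism $\Phi_t:M\to(Q_t,\eta)$. Moment maps for $\SU(2)$ are unique, so $\mu\circ\Phi_t$ is the moment map $\mu_M$ of $M$.

If we view the points of $M$ as pairs of unit vectors, then $\mu_M(x,y)=(c+j)x+cy$. So $|\mu_M|<2c+j$ away from the diagonal. By Lemma \ref{lem-diagonal} there is $m<2c+j$, independent of $t$, such that $P(a',b')$ embeds in $\{|\mu_M|<m\}$.

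Finally, $\Q\cap\{|t|\leq1\}$ is compact, and $|\mu|$ is continuous on it and equals $2c+j$ where $z=0$. So there is $R\geq1$ such that every point of this set with $|\mu|<m$ lies in $\V$ and has $|A|<R$. Composing our embedding with $\Phi_t$ finishes the proof.
\end{proof}

\section{A symplectic form on the nearby fibers}\label{sec-gluing}
Let $Y$ be a compact K\"ahler surface, and let $C_1,\ldots,C_r\subset Y$ be disjoint smooth rational curves of square $-2$. Let $\Y\to\Delta$ be a proper holomorphic submersion onto a disc, with fibers $Y_\tau$ and $Y_0=Y$. Fix diffeomorphisms $F_\tau:Y\to Y_\tau$ depending smoothly on $\tau$, with $F_0=\textup{id}$. We use them to identify the cohomology groups of the fibers and to regard the complex structure of $Y_\tau$ as a complex structure $I_\tau$ on $Y$. We assume:
\begin{equation}\label{equ-hyp}
\textup{for $\tau\neq0$, the surface $Y_\tau$ contains no curve in any of the classes $[C_i]$.}
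\end{equation}

The family $\V\to\c$ is the versal deformation of a neighborhood of a $(-2)$-curve (see \cite{Atiyah, BW, Laufer}). That is, after shrinking $\Delta$, a neighborhood of $C_i$ in $\Y$ is isomorphic over $\Delta$ to the part $\{|A|<\rho_0\}$ of the pull-back of $\V$ by a holomorphic function $t_i:\Delta\to\c$ with $t_i(0)=0$. We take these neighborhoods to be disjoint, and regard $A$ and $\theta$ as defined on each of them. By \eqref{equ-hyp} we have $t_i(\tau)\neq0$ for $\tau\neq0$.

\begin{Th}\label{th-gluing}
Let $w\in H^2(Y,\r)$ satisfy $j_i:=w\cdot[C_i]\geq0$ for all $i$. Let $b_1,\ldots,b_r>0$ and suppose that
$$w-\sum_i b_i[C_i]=\alpha+[\Re\sigma],$$
where $\alpha$ is a K\"ahler class and $\sigma$ is a holomorphic $2$-form on $Y$. Let $a_i'<b_i+j_i$ and $b_i'<b_i$. Then for all sufficiently small $\tau\neq0$ there is a closed form $\Omega_\tau$ in the class $w$ which tames $I_\tau$, and such that $\coprod_i P(a_i',b_i')$ embeds in $(Y,\Omega_\tau)$.
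\end{Th}
\begin{proof}
Fix a K\"ahler form $\omega_\alpha$ in the class $\alpha$. All the modifications below take place in the disjoint sets $\{|A|<\rho_0\}$. We describe them near one curve and drop the index $i$. Let $W=V_0\cap\{|A|<\rho_0\}$, which is a disc bundle over $C$. Choose $c$ with $0<c<b$, $b'<c$ and $a'<c+j$, and let $R$ be given by Proposition \ref{prop-quadric}.

\smallskip
\noindent{\it Step 1: cutting off $\Re\sigma$ near $C$.}
The form $\Re\sigma$ is closed and its pull-back to $C$ vanishes. The homotopy formula for the radial contraction of $W$ gives $\Re\sigma=d\lambda$ on $W$, where $\lambda$ is a smooth $1$-form vanishing at the points of $C$. Thus $|\lambda|=O(|A|)$.

For any $\nu>0$ there is a smooth function $\chi:[0,\rho_0)\to[0,1]$ which vanishes near $0$, equals $1$ on $[\rho_0/2,\rho_0)$, and satisfies $|s\chi'(s)|\leq\nu$. Replace $\Re\sigma$ on $W$ by
$$d(\chi(|A|)\lambda)=\chi\,\Re\sigma+d\chi\wedge\lambda.$$
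This gives a closed form $\beta$ on $Y$ cohomologous to $\Re\sigma$. The first term on the right vanishes on pairs $(v,I_0v)$. The second has norm at most a constant times $\nu$, and the constant does not depend on $\chi$. So we can fix $\nu$ such that $\omega_\alpha+\beta$ tames $I_0$. There is then $0<\rho<\rho_0$ such that $\beta=0$ on $\{|A|\leq\rho\}$.

\smallskip
\noindent{\it Step 2: a potential with a logarithmic pole.}
We have $\alpha\cdot[C]=2b+j$. Hence the real $(1,1)$-form $\omega_\alpha-(2b+j)\theta$ is exact on $W$. Since $W$ is a disc bundle in $\mathcal{O}_{\p^1}(-2)$, we have $H^1(W,\mathcal{O})=0$. So this form equals $dd^c\psi$ for a smooth real function $\psi$ on $W$. Put
$$u=b\log|A|^2+\psi.$$
By \eqref{equ-PL} we have $\omega_\alpha=j\theta+dd^cu$ on $W\setminus C$.

\smallskip
\noindent{\it Step 3: inserting the form $\eta$.}
For $0<\epsilon\leq1$ and a constant $B$ put
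$$v_\epsilon=c\log(\epsilon^2+|A|^2)-B,\qquad \eta_\epsilon=j\theta+dd^cv_\epsilon.$$
Fix $B$ so large that $v_1<u-1$ on $\{\rho/2\leq|A|\leq\rho\}$. The same inequality then holds for every $v_\epsilon$. Since $c<b$, there is $0<\rho_1<\min(\rho/2,1)$ such that
$$c\log|A|^2-B>u+1\qquad\textup{on }\{0<|A|\leq\rho_1\}.$$
Thus $v_\epsilon>u+1$ on this set for every $\epsilon$. Only now do we fix $\epsilon=\rho_1/(2R)$.

On $\{0<|A|\leq\rho\}$ let $\varphi$ be the regularized maximum of $u$ and $v_\epsilon$ (see \cite[Chapter I, Lemma 5.18]{Demailly}). It is smooth, and it agrees with $\max(u,v_\epsilon)$ where $|u-v_\epsilon|\geq1$. The form $j\theta+dd^c\varphi$ is K\"ahler there, because $j\theta+dd^cu$ and $j\theta+dd^cv_\epsilon$ both are. It equals $\omega_\alpha$ for $\rho/2\leq|A|\leq\rho$, and it equals $\eta_\epsilon$ for $|A|\leq\rho_1$. In particular it extends smoothly over $C$.

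Define $\Omega_0$ to be $j\theta+dd^c\varphi$ on each set $\{|A|\leq\rho\}$ and $\omega_\alpha+\beta$ elsewhere. This is a smooth closed form on $Y$, and it tames $I_0$ outside $\bigcup_iC_i$.

To compute its class, let $f$ be the function $\varphi-u$ on the sets $\{0<|A|\leq\rho\}$, extended by zero. Near $C$ it differs from $-b\log|A|^2$ by a smooth function. By \eqref{equ-PL} we have the equation of currents
$$\Omega_0=\omega_\alpha+\beta+dd^cf+\sum_ib_i[C_i].$$
Therefore $[\Omega_0]=w$.

\smallskip
\noindent{\it Step 4: moving to a nearby fiber.}
The formula for $\eta_\epsilon$ defines a closed form on a neighborhood of $C$ in the total space $\Y$. Applying the homotopy formula to the maps $F_{s\tau}$, $0\leq s\leq1$, we obtain on $\{|A|\leq\rho_1\}\subset Y$, for small $\tau$,
$$F_\tau^*\eta_\epsilon=\Omega_0+d\gamma_\tau,$$
where $\gamma_\tau\to0$ in $C^1$ as $\tau\to0$. Let $\zeta$ be a smooth function supported in $\{|A|<\rho_1\}$ and equal to $1$ on a neighborhood of $Z=\{|A|\leq3\rho_1/4\}$. Let $\Omega_\tau$ be obtained from $\Omega_0$ by adding $d(\zeta\gamma_\tau)$ near each of the curves. It is closed and lies in the class $w$.

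On $Z$ we have $\Omega_\tau=F_\tau^*\eta_\epsilon$. For $\tau\neq0$ this form is K\"ahler for $I_\tau$, because $t(\tau)\neq0$. The closure of the complement of the sets $Z$ is compact and disjoint from the $C_i$, and $\Omega_0$ tames $I_0$ on it. So $\Omega_\tau$ tames $I_\tau$ there too when $\tau$ is small.

Finally, for small $\tau\neq0$ we have $0<|t(\tau)|\leq\epsilon$, and $F_\tau(Z)$ contains the subset $V_{t(\tau)}\cap\{|A|<\rho_1/2\}$ of $Y_\tau$. The map $A\mapsto A/\epsilon$ identifies this subset, equipped with $\eta_\epsilon$, with
$$(V_{t(\tau)/\epsilon}\cap\{|A|<R\},\ \eta).$$
By Proposition \ref{prop-quadric} the polydisc $P(a',b')$ embeds in it. The polydiscs obtained from different curves are disjoint. This finishes the proof.
\end{proof}

\section{Polydisc packings of K3 surfaces}\label{sec-main}
We first produce the embeddings for some hyperk\"ahler form in a given class.

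\begin{Prop}\label{prop-K3}
Let $\delta_1,\ldots,\delta_r\in\Gamma$ be mutually orthogonal roots spanning a primitive sublattice. Let $w\in\Gamma\otimes\r$ satisfy $j_i:=w\cdot\delta_i\geq0$ for all $i$. Suppose that $b_1,\ldots,b_r>0$ satisfy
$$\sum_i(b_i+j_i)b_i<\tfrac12w^2.$$
Then there is a marked K3 surface with a hyperk\"ahler form in the class $w$ in which $\coprod_iP(b_i+j_i,b_i)$ embeds.
\end{Prop}
\begin{proof}
Choose $b_i^+>b_i$ for which the inequality still holds, and put $\xi=w-\sum_ib_i^+\delta_i$. Then
$$\xi\cdot\delta_i=j_i+2b_i^+>0,\qquad \xi^2=w^2-2\sum_i(b_i^++j_i)b_i^+>0.$$
Let $Y$ be the surface given by Lemma \ref{lem-period}, with curves $C_i$ in the classes $\delta_i$. We have $\xi=\alpha+[\Re\sigma]$ with $\alpha$ K\"ahler and $\sigma$ holomorphic.

By (K1), the deformations of $Y$ on which a given $\delta_i$ remains of type $(1,1)$ form a hypersurface in the Kuranishi space. Choose a small disc $\Delta$ through the origin which meets these hypersurfaces only there. The corresponding family satisfies \eqref{equ-hyp}. Apply Theorem \ref{th-gluing} with $b_i^+$ in place of $b_i$. For small $\tau\neq0$ we get a closed form $\Omega_\tau$ in the class $w$ which tames $I_\tau$, and such that $\coprod_iP(b_i+j_i,b_i)$ embeds in $(Y,\Omega_\tau)$.

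The $(1,1)$-part of $w$ with respect to $I_0$ is $\alpha+\sum_ib_i^+\delta_i$. Its square is
$$\alpha^2+2\sum_i(b_i^++j_i)b_i^+>0.$$
By continuity the $(1,1)$-part of $w$ with respect to $I_\tau$ also has positive square for small $\tau$. By Lemma \ref{lem-tame}, the form $\Omega_\tau$ is isotopic to a hyperk\"ahler form.
\end{proof}

Let $e,f$ be the standard basis of the first summand $H$ of $\Gamma$, so that $e^2=f^2=0$ and $e\cdot f=1$. The Dynkin diagram of $E_8$ has four pairwise non-adjacent vertices. Taking the corresponding simple roots in both copies of $E_8(-1)$, we get mutually orthogonal roots $\varrho_1,\ldots,\varrho_8$ which are part of a basis of $E_8(-1)^{\oplus2}$.

In all the statements below, the necessity of the volume inequality is clear: a neighborhood of the polydiscs has strictly larger volume than the polydiscs themselves.

\begin{proof}[Proof of Theorem \ref{th-polydiscs}]
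Put $j_i=a_i-b_i$, which is a nonnegative integer, and let
$$w=e+df,\qquad\delta_i=j_if+\varrho_i\quad(i=1,\ldots,r).$$
Then $w$ is primitive, $w^2=2d$ and $w\cdot\delta_i=j_i$. The $\delta_i$ are mutually orthogonal roots. They span a primitive sublattice, since their projections to $E_8(-1)^{\oplus2}$ are part of a basis. If $\sum_ia_ib_i<d$, Proposition \ref{prop-K3} embeds $\coprod_iP(a_i,b_i)$ in a K3 surface with a K\"ahler form in the class $w$. By (K4) this surface is symplectomorphic to $(X,\omega)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-all}]
Put $a^+=b+\lceil a-b\rceil$. Then $a\leq a^+<a+1$. So $P(a,b)\subset P(a^+,b)$, and $(a+1)b\leq d$ implies $a^+b<d$. Now apply Theorem \ref{th-polydiscs}.
\end{proof}

For irrational classes we use the following theorem of Entov and Verbitsky \cite[Section 3.2]{EV}, stated here for K3 surfaces.

\begin{Th}[Entov-Verbitsky]\label{th-EV}
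Let $\omega_1,\omega_2$ be hyperk\"ahler forms of the same volume on a K3 surface which are joined by a path of hyperk\"ahler forms. Suppose that neither class is proportional to a rational class. Let $K\subset\r^4$ be a compact, possibly disconnected, domain with piecewise smooth boundary and $H^2(K,\r)=0$. Then $K$ embeds with respect to $\omega_1$ if and only if it embeds with respect to $\omega_2$.
\end{Th}

\begin{proof}[Proof of Theorem \ref{th-squares}]
Suppose that $ka^2<\vol(X)$, and choose $s>a$ with $ks^2<\vol(X)$. By Lagrange's four-square theorem we can write $k=n_1^2+\cdots+n_r^2$ with $r\leq4$ and positive integers $n_i$. Since $n_i$ disjoint copies of $D(a)$ embed in $D(n_is)$, we see that $n_i^2$ disjoint copies of $P(a,a)$ embed in $P(n_is,n_is)$. It is therefore enough to embed
$$K=\coprod_{i=1}^rP(n_is,n_is),$$
which has volume $ks^2<\vol(X)$.

If $[\omega]$ is proportional to a rational class, we rescale it to be integral and primitive and apply Theorem \ref{th-polydiscs}.

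Otherwise, by Moser's theorem we may assume that $\omega$ is Ricci-flat. Choose $x,y>0$ with $xy=\vol(X)$ and $x/y$ irrational. Apply Proposition \ref{prop-K3} to $w=xe+yf$, $\delta_i=\varrho_i$ and $b_i=n_is$. It embeds $K$ in a K3 surface with a hyperk\"ahler form $\omega'$ of the same volume as $\omega$, whose class is not proportional to a rational one. All K3 surfaces are deformation equivalent, and along a deformation one can choose Ricci-flat K\"ahler forms varying smoothly. So, after pulling back by a diffeomorphism, $\omega'$ is joined to $\omega$ by a path of hyperk\"ahler forms. Theorem \ref{th-EV} finishes the proof.
\end{proof}

\section{Two examples}\label{sec-examples}
\begin{Ex}
Let $X\subset\c\p^3$ be a smooth quartic with the Fubini-Study form, so that $d=2$. For each integer $j\geq0$ there is one pair $a\geq b>0$ with $ab=2$ and $a-b=j$. By Theorem \ref{th-polydiscs} each of the resulting polydiscs
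$$P(\sqrt2,\sqrt2),\quad P(2,1),\quad P(\sqrt3+1,\sqrt3-1),\quad\ldots$$
fully fills $X$, in the sense that every smaller polydisc embeds. The first one is also the square that one would like to fit into $T^2(1)\times T^2(2)$, which has the same volume. In the proof, the period $a-b$ is the symplectic area of the class of the antidiagonal in $S^2(a)\times S^2(b)$. This is where the integrality of $a-b$ comes from.
\end{Ex}

\begin{Ex}
Theorem \ref{th-gluing} is not restricted to K3 surfaces. Consider a flat projective family of surfaces $X_\tau$ over a disc, with a relatively ample line bundle $L$. Suppose that $X_\tau$ is smooth for $\tau\neq0$ and that $X_0$ has only ordinary double points. Let $Y\to X_0$ be the minimal resolution, with exceptional curves $C_i$, and suppose that $c_1(L)-\sum_ib_i[C_i]$ is a K\"ahler class on $Y$. We claim that for $0<b_i'<b_i$ the union $\coprod_iP(b_i',b_i')$ embeds in any smooth fiber equipped with a K\"ahler form in $c_1(L)$.

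Indeed, after the base change $\tau\mapsto\tau^2$ the family has a simultaneous resolution \cite{Atiyah}. It satisfies \eqref{equ-hyp}, because $L\cdot C_i=0$ while $L$ is ample on the smooth fibers. Theorem \ref{th-gluing}, with $w=c_1(L)$ and $\sigma=0$, gives the embedding for a taming form in $c_1(L)$ on a nearby fiber. Moser's theorem transfers it to the K\"ahler forms on all smooth fibers. Thus the positivity of $L$ at a node of a degeneration bounds from below the size of square polydiscs, just as the Seshadri constant at a smooth point bounds the size of balls.
\end{Ex}

\section{An obstruction to packing tori}\label{sec-tori}
For a star-shaped domain $U\subset\r^4$, let $\mathcal{A}(U)$ denote the least action of a closed characteristic on $\partial U$. Let $B(s)$ be the ball of capacity $s$, which has volume $s^2/2$. We use the following properties of the ECH capacities $0=c_0\leq c_1\leq\cdots$ (see \cite{Hutchings}).
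\begin{itemize}
\item[(E1)] If the disjoint union of star-shaped domains $U_1,\ldots,U_N$ embeds in the interior of $B(s)$, then $\sum_ic_{k_i}(U_i)\leq c_{k_1+\cdots+k_N}(B(s))$ for all $k_1,\ldots,k_N\geq0$.
\item[(E2)] We have $c_k(B(s))=ns$, where $n$ is the nonnegative integer with $n^2+n\leq2k\leq n^2+3n$. In particular $c_k(B(s))\leq s\sqrt{2k}$.
\item[(E3)] We have $c_1(U)\geq\mathcal{A}(U)$, since $c_1(U)$ is the total action of a nonempty collection of closed characteristics.
\end{itemize}
A torus has no ECH obstruction of its own to offer. The following theorem borrows one from large balls in its universal cover.

\begin{Th}\label{th-tori}
Let $T=\r^4/\Lambda$ carry the standard symplectic form, and let $U$ be a star-shaped domain. If the disjoint union of $m$ copies of $U$ embeds in $T$, then for every $k\geq1$
$$m\,c_k(U)^2\leq4k\,\vol(T).$$
\end{Th}
\begin{proof}
Since $U$ is simply connected, the $m$ embeddings lift to $\r^4$. All the translates of the lifts by $\Lambda$ are pairwise disjoint. Let $N(s)$ be the number of these translates that lie in the interior of $B(s)$. The lifts have bounded diameter, so as $s\to\infty$
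$$N(s)=(1+o(1))\,\frac{m\,s^2}{2\,\vol(T)}.$$
By (E1) and (E2) we have $N(s)\,c_k(U)\leq s\sqrt{2kN(s)}$, that is, $c_k(U)^2\leq2ks^2/N(s)$. Letting $s\to\infty$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-tori-intro}]
By Theorem \ref{th-tori} with $k=1$ and (E3), if $m$ copies of $\lambda U$ embed in $T$ then
$$\frac{m\,\vol(\lambda U)}{\vol(T)}\leq\frac{4\,\vol(\lambda U)}{\mathcal{A}(\lambda U)^2}=\frac{4\,\vol(U)}{\mathcal{A}(U)^2}.$$
Abbondandolo, Bramham, Hryniewicz and Salom\~ao \cite{ABHS} construct contact forms for the standard contact structure on $S^3$ whose least Reeb period, squared and divided by the contact volume, is arbitrarily large. Every positive multiple of the standard contact form is induced on the boundary of a star-shaped domain $U$. Its contact volume is $2\,\vol(U)$ and its least Reeb period is $\mathcal{A}(U)$. So we can choose $U$ for which the right hand side above is less than $\epsilon$.
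\end{proof}

\begin{Rem}
Theorem \ref{th-tori} applies to all linear symplectic forms on the $4$-torus, rational or not. It gives no obstruction for polydiscs, since a polydisc is, up to arbitrarily small error, a box that tiles $\r^4$. Any obstruction to filling $T^2(1)\times T^2(2)$ by a square polydisc would have to use the rationality of the symplectic class.
\end{Rem}

\end{document}
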